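\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{hypothesis}{Shallow Circuit Hypothesis}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}

\title{Hardness of Counting Triangulations and Matchings\\ within a Sub-Exponential Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the number of triangulations of $n$ points in the plane can be approximated in polynomial time. Alvarez, Bringmann, Ray and Seidel achieved the approximation ratio $2^{o(n)}$ in sub-exponential time and asked whether polynomial time suffices. Quasi-polynomial time is known to suffice. We give a conditional negative answer to their question. Unless the satisfiability of Boolean circuits with $N$ inputs and depth $N^{1/3}$ can be decided in time $O(2^{\beta N})$ for every $\beta>0$, the ratio $2^{\eps n}$ requires time $n^{\Omega(1/\sqrt{\eps})}$. In particular, no polynomial-time algorithm computes a $(1+o(1))$-approximation of the base of the number of triangulations. The assumption is much weaker than the Exponential Time Hypothesis, which we do not use. The result holds for points in general position with polynomially bounded integer coordinates, and it extends to crossing-free matchings and perfect matchings.
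\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three of them collinear. For a type $X$ of crossing-free straight-line graphs, such as triangulations or matchings, let $\F_X(P)$ be the set of all such graphs on $P$. The number of triangulations is always $\Omega(2.43^n)$~\cite{SSW} and $O(30^n)$~\cite{SS}. The first thing one wants to know about it is therefore its \emph{base}, $|\F_X(P)|^{1/n}$. Finding the base up to a factor $1+o(1)$ is the same as finding $|\F_X(P)|$ up to a factor $2^{o(n)}$. Can this be done in polynomial time?

For exact counting, Alvarez and Seidel~\cite{AS} gave an $O^*(2^n)$ algorithm for triangulations, and Wettstein~\cite{W} extended their approach to matchings and other structures. Marx and Miltzow~\cite{MM} later reached time $n^{O(\sqrt n)}$. Approximate counting was introduced by Alvarez, Bringmann, Ray and Seidel~\cite{ABRS}. Using cycle separators, they obtained the ratio $2^{o(n)}$ in time $2^{O(\sqrt n\log n)}$ for triangulations, matchings and spanning trees. They closed by asking for a faster algorithm with a sub-exponential ratio, and in particular for a polynomial one. Karpinski, Lingas and Sledneu~\cite{KLS} then achieved the ratio $2^{\eps n}$ for triangulations in time $n^{(\log n/\eps)^{O(1)}}$. With $\eps=1/\log n$ this is a sub-exponential ratio in quasi-polynomial time. The question about polynomial time remained open.

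The closest hardness results concern variants in which some edges are forbidden. Alvarez, Bringmann, Curticapean and Ray~\cite{ABCR} proved parameterized hardness when the allowed edges are part of the input. Eppstein~\cite{E} proved that counting the triangulations of a polygon with holes is \#P-complete. Neither result applies to a bare point set.

\subsection{Our contribution}

We say that an algorithm has \emph{ratio} $\lambda$ if its output lies between $|\F_X(P)|/\lambda$ and $\lambda|\F_X(P)|$. Since ratio $2^{o(n)}$ is attainable in quasi-polynomial time, we cannot expect it to be NP-hard, and we need a quantitative assumption. The traditional choice would be the Exponential Time Hypothesis (ETH)~\cite{IP} or its gap version. However, a refutation of ETH was announced in October 2026~\cite{OAI}; see also~\cite{MIT}. We use the following assumption instead.

\begin{hypothesis}
There is a $\beta>0$ such that satisfiability of Boolean circuits with $N$ inputs, fan-in two and depth at most $N^{1/3}$ cannot be decided in time $O(2^{\beta N})$.
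\end{hypothesis}

This is a weak form of the hypotheses on small-depth circuits considered in~\cite{AHVW}. To the best of our knowledge, the refutation of ETH does not extend to it. It holds as soon as any one of the following problems requires time $2^{\Omega(N)}$ on inputs of size $N^{O(1)}$: formula satisfiability with $N$ variables, Subset Sum with $N$ items, quadratic equations over $\mathbb F_2$ in $N$ unknowns, or $0/1$ integer programming with $N$ variables. In each case a candidate solution can be checked in depth $O(\log N)$.

From now on $X$ stands for triangulations, for matchings (not necessarily perfect), or for perfect matchings. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume the Shallow Circuit Hypothesis. Then no polynomial-time algorithm approximates $|\F_X(P)|$ with ratio $2^{o(n)}$. More precisely, there is a constant $c>0$ such that, for every sufficiently small $\eps>0$, no algorithm with running time $O(n^{c/\sqrt\eps})$ has ratio $2^{\eps n}$.
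\end{theorem}

In particular, the base has no efficient polynomial-time approximation scheme. The same holds for randomized algorithms if the hypothesis is assumed for them. Theorem~\ref{thm:main} follows from an unconditional reduction. Put $b=8$ for triangulations, $b=4$ for matchings and $b=3$ for perfect matchings.

\begin{theorem}\label{thm:red}
There is a constant $\alpha>0$ with the following property. Let $N$ be sufficiently large, let $\varphi$ be a circuit with $N$ inputs, fan-in two and depth at most $N^{1/3}$, and let $1\le t\le N^{1/4}$ be an integer. In time $2^{O(N/t)}$ we can construct a set $P$ of $n=2^{\Theta(N/t)}$ points in general position, with integer coordinates of size $n^{O(1)}$, such that
\begin{align*}
|\F_X(P)|&\ge b^n\,2^{-\alpha n/t^2} &&\text{if $\varphi$ is satisfiable,}\\
|\F_X(P)|&\le b^n\,2^{-4\alpha n/t^2} &&\text{otherwise.}
\end{align*}
All implied constants are absolute.
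\end{theorem}

The main difficulty is the size of the gap. For constant $t$, a constant fraction of the points must take part in the decision. We therefore cannot build one gadget for each value of a block of $N/t$ variables, because almost all of these gadgets would be idle. Instead, we store the value as the \emph{offset} by which two long rows of gadgets are aligned. No single gadget knows this offset, so the rows verify the assignment by an interactive proof. The prover's messages are offsets at finer and finer scales, and the absence of crossings forces each message to be fixed before the next random challenge.

Several ingredients come from earlier work. The interactive proof is that of Goldwasser, Kalai and Rothblum~\cite{GKR}, applied to an input split among several parties, as in~\cite{AW}. Deriving hardness of approximation from such protocols is the idea of~\cite{ARW,KLM,CGLRR}, and masking an input by a random shift goes back to~\cite{BF}. Our geometric building block is the double chain~\cite{GNT}. Eppstein~\cite{E} also uses pairs of facing chains, inside a polygon that controls which of them see each other.

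We recall the interactive proof in \S\,\ref{sec:prelim}. In \S\,\ref{sec:paths} we turn a circuit into a problem about ordered paths, and in \S\,\ref{sec:sites} we turn that problem into a geometric matching problem. Both theorems are proved for triangulations in \S\,\ref{sec:proof} and for matchings in \S\,\ref{sec:match}. Open problems are listed in \S\,\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

We use Hoeffding's inequality, and in particular its consequence
\begin{equation}\label{eq:binom}
\binom{f+f'}{f}\le 2^{f+f'}\exp\left(-\frac{(f-f')^2}{2(f+f')}\right)\qquad(f+f'>0).
\end{equation}

We also need the \emph{sum-check protocol}~\cite{LFKN}. Let $p$ be a polynomial in $j$ variables over a finite field $\mathbb F$, of degree at most three in each variable. The protocol starts from a claimed value for the sum of $p$ over $\{0,1\}^j$. In each of $j$ rounds the prover sends a cubic polynomial, and then a random element of $\mathbb F$ is drawn. Using $O(j)$ field operations, the verifier either rejects or obtains a claimed value for $p$ at the point formed by the $j$ random elements. If the first claim is true, an honest prover always reaches a true claim. If it is false, any prover reaches a true claim with probability at most $3j/|\mathbb F|$.

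The next lemma is a special case of~\cite{GKR}. We include the proof because we need this precise form.

\begin{lemma}\label{lem:ip}
Let $\Phi(u_0,\dots,u_t)$ be computed by a complete binary tree of NAND gates of depth $d\ge2$, in which every leaf is a Boolean function of a single $u_c$. There is a protocol with $h=O(d^2)$ rounds of the following form.
\begin{enumerate}
\item In round $i$ the prover sends a message $M_i$, and then a uniformly random string $r_i$ is drawn. Both have $O(\log d)$ bits.
\item After round $h$, answers $a_0,\dots,a_t$ of $O(\log d)$ bits are computed. The answer $a_c$ depends only on $u_c$ and $r_1,\dots,r_h$, and it is found in time $2^{O(d)}$ from the values of the leaves that depend on $u_c$.
\item A circuit with $(d^2+t)\polylog d$ NAND gates reads the messages, random strings and answers, and accepts or rejects.
\end{enumerate}
If $\Phi(u_0,\dots,u_t)=1$, some prover is always accepted. Otherwise every prover is accepted with probability at most $1/10$.
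\end{lemma}

\begin{proof}
Take a field $\mathbb F$ of characteristic two with $30d^2\le|\mathbb F|\le60d^2$. Let $V_j$ be the multilinear polynomial in $j$ variables whose values on $\{0,1\}^j$ are the values of the nodes at depth $j$. Then
\[
V_j(r)=\sum_{e\in\{0,1\}^j}\bigl(1-V_{j+1}(e,0)V_{j+1}(e,1)\bigr)\prod_{i=1}^j\bigl(r_ie_i+(1-r_i)(1-e_i)\bigr),
\]
since both sides are multilinear in $r$ and agree on $\{0,1\}^j$. We start with the claim $V_0=1$. Given a claim about $V_j(r)$, the sum-check protocol produces a claim about the summand at a random point $r'$. The prover then sends values for $V_{j+1}(r',0)$ and $V_{j+1}(r',1)$, and the verifier checks that they imply this claim. For a random $r''\in\mathbb F$, linear interpolation gives a claim about $V_{j+1}(r',r'')$. A false claim becomes true in this step with probability at most $(3j+1)/|\mathbb F|$, and these bounds sum to at most $1/10$.

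Finally, write $V_d=\sum_cV_{d,c}$, where $V_{d,c}$ is the multilinear polynomial that agrees with $V_d$ on the leaves belonging to $u_c$ and vanishes on the other leaves. Let $a_c$ be its value at the last point reached. The verifier compares $\sum_ca_c$ with the last claim. In total it performs $O(d^2+t)$ field operations.
\end{proof}

\section{From circuits to ordered paths}\label{sec:paths}

A \emph{layered instance} consists of layers $0,\dots,L$, where $L\ge2$. Each layer is a left-to-right sequence of at most $W$ vertices. Layers $0$ and $L$ have exactly $K$ vertices each, the \emph{sources} and the \emph{sinks}. Every vertex other than a source has an \emph{in-label}, and every vertex other than a sink has an \emph{out-label}. There are $R\ge2$ possible labels. A \emph{path} picks one vertex from each layer so that every out-label equals the next in-label. A set of paths is \emph{ordered} if it can be listed so that the positions increase strictly in every layer.

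\begin{lemma}\label{lem:paths}
For $\varphi$ and $t$ as in Theorem~\ref{thm:red}, we can construct in time $2^{O(N/t)}$ a layered instance with $L=t+3$, $K=2^{\Theta(N/t)}$, $W\le30K$ and $R\le5K$, such that the following holds. If $\varphi$ is satisfiable, there is an ordered set of $K$ paths. Otherwise every ordered set has at most $K/2$ paths.
\end{lemma}

\subsection{Assignments as offsets}

Let $\ell=\lceil N/t\rceil$ and $U=4^\ell$. After adding dummy inputs, name the inputs of $\varphi$ as $x_{c,j}$ with $1\le c\le t$ and $0\le j<\ell$. Write $[u]_j$ for the digit of weight $4^j$ in the base-four expansion of $u$. From integers $u_0,\dots,u_t\ge0$ we decode an assignment by
\[
x_{c,j}=1\quad\Longleftrightarrow\quad\bigl([u_c]_j-[u_0]_j\bigr)\bmod4\in\{2,3\}.
\]
Let $\Phi(u_0,\dots,u_t)$ be the value of $\varphi$ on this assignment. If $\varphi$ is unsatisfiable, then $\Phi$ is identically zero. If $x$ satisfies $\varphi$, put $y_c=\sum_j2x_{c,j}4^j<U$. Every carry in the addition $u+y_c$ is $0$ or $1$, so the decoding returns $x$, and
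\begin{equation}\label{eq:shift}
\Phi(u,u+y_1,\dots,u+y_t)=1\qquad\text{for all }u\ge0.
\end{equation}

Each $x_{c,j}$ is a constant-size formula in bits of $u_0$ and $u_c$. By unfolding $\varphi$ and padding, we write $\Phi$ as a tree of the kind required in Lemma~\ref{lem:ip}, with $d=O(N^{1/3})$.

We extend the resulting protocol by one last message $M_{h+1}$. It contains copies of $r_1,\dots,r_h$ and $a_0,\dots,a_t$, the value of every gate of the decision circuit, and one auxiliary bit per gate. Let $Y$ be the concatenation of $M_1,\dots,M_{h+1}$. Its length $E$ is at most $N^{2/3}\polylog N$. For a gate with inputs $p,p'$, output $p''$ and auxiliary bit $e$, consider the \emph{gate equation}
\[
p+p'+2p''-2=e\qquad\text{over }\mathbb F_5 .
\]
For bits $p,p',p''$ it has a solution $e\in\{0,1\}$ exactly if $p''=\mathrm{NAND}(p,p')$.

\subsection{The layers}

Every layer is divided into \emph{slots}. A slot is a word
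\[
u,\quad\mu_1,z_1,r_1,\quad\mu_2,z_2,r_2,\quad\dots,\quad\mu_{h+1},z_{h+1},r_{h+1},
\]
and slots are arranged in lexicographic order. The letters range over the following sets.
\begin{itemize}
\item The integer $u$ lies in $[0,U)$ in layers $0$ and $L$, and in $[0,2U)$ in the inner layers.
\item The block $\mu_i$ has one integer letter for each bit of $M_i$. These letters lie in $[0,2E)$ in layers $0$ and $L$, and in $[0,2E+2)$ in the inner layers.
\item The padding letter $z_i$ takes $Z=60(t+2)(h+1)$ values.
\item For $i\le h$, the letter $r_i$ ranges over the random strings of round $i$. The letter $r_{h+1}$ ranges over $\mathbb F_5^Q$, where $Q=O(E)$ is the number of equations below.
\end{itemize}
Layers $0$ and $L$ have
\[
K=U\cdot2^{N^{2/3}\polylog N}=2^{\Theta(N/t)}
\]
slots. Since $2(1+1/E)^E<6$, an inner layer has at most six times as many slots, and at most six times as many prefixes of any given length.

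Take one slot from each of the layers $0,\dots,t+2$, all with the same $r_1,\dots,r_{h+1}$. Let $u_c$ be the first letter of the slot in layer $c$. Let $\mu,\mu',\mu''\in\mathbb F_5^E$ be the $\mu$-letters, reduced modulo $5$, of the slots in layers $0$, $t+1$ and $t+2$. Put $Y=\mu'-\mu$. We consider the following equations over $\mathbb F_5$, where squares are taken coordinatewise.
\begin{enumerate}
\item[(E1)] $\mu-2\mu'+\mu''=0$.
\item[(E2)] $\mu^2-2\mu'^2+\mu''^2=2Y$.
\item[(E3)] $Y$ satisfies all gate equations, and its entry for the output gate is $1$.
\item[(E4)] The copies in $Y$ agree with the bits of $r_1,\dots,r_h$, and with the bits of the answers $a_0,\dots,a_t$ for the input $u_0,\dots,u_t$.
\end{enumerate}
Given (E1), the left side of (E2) equals $2Y^2$, so (E2) says that $Y$ consists of bits. Hence the equations force $Y$ to describe an accepting run of the protocol on $u_0,\dots,u_t$.

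Every term of every equation depends on a single slot. We can thus write the system as
\[
g_0+g_1+\dots+g_{t+2}=0,
\]
where $g_c\in\mathbb F_5^Q$ is a function of the letters that precede $z_{h+1}$ in the slot of layer $c$.

We can now define the vertices. Write $r=(r_1,\dots,r_{h+1})$. A slot of layer $0$ holds one source, with out-label $(r,\langle r_{h+1},g_0\rangle)$. A slot of an inner layer $c$ holds five consecutive vertices, one for each $\sigma\in\mathbb F_5$, with in-label $(r,\sigma)$ and out-label $(r,\sigma+\langle r_{h+1},g_c\rangle)$. A slot of layer $L$ holds one sink, with in-label $(r,0)$. So a sequence of slots, one per layer, carries a path exactly if all of them have the same $r$ and
\begin{equation}\label{eq:hash}
\Bigl\langle r_{h+1},\sum_cg_c\Bigr\rangle=0 .
\end{equation}
The bounds on $W$, $R$ and the running time are immediate.

\subsection{Proof of Lemma~\ref{lem:paths}}

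Suppose that $\varphi$ is satisfiable. Given a source slot with first letter $u$, let $Y$ consist of the honest prover's messages for the input in~\eqref{eq:shift} and the random strings of the slot. We choose a slot in every other layer by modifying the source slot. In layer $c\le t$ we add $y_c$ to $u$. In layers $t+1$ and $t+2$ we add $Y$ and $2Y$, respectively, to the $\mu$-letters. In layer $L$ we change nothing. Then (E1)--(E4) hold, so these slots carry a path.

The message $M_i$ depends only on letters that precede $\mu_i$. Thus the amount added to a letter depends only on earlier letters, and each of the modifications is strictly increasing in the lexicographic order. The $K$ paths are therefore ordered.

Now suppose that $\varphi$ is unsatisfiable, and fix an ordered set of paths. The \emph{$i$-prefix} of a source slot consists of its letters up to and including $z_i$. Call an $i$-prefix \emph{pure} if all paths whose sources have this prefix agree, in every inner layer, on the letters preceding $z_i$.

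Let $\pi_i$ be the number of possible words preceding $z_i$ in layer $0$. As we go through the paths from left to right, the word preceding $z_i$ in a given inner layer never decreases, so it changes at most $6\pi_i$ times. Every impure $i$-prefix contains two consecutive paths between which such a change occurs. Hence at most $6(t+2)\pi_i$ of the $Z\pi_i$ different $i$-prefixes are impure. By the choice of $Z$, a uniformly random source has some impure prefix with probability at most $1/10$.

A pure $i$-prefix from which a path starts determines $u_0,\dots,u_t$ and the part $M_i$ of $Y$, and it does not involve $r_i,\dots,r_{h+1}$. Fix all letters of the random source other than $r_1,\dots,r_{h+1}$. Then the $1$-prefix gives an input $u_0,\dots,u_t$, and the $i$-prefixes give a prover for the protocol. We use arbitrary values whenever a prefix is impure, has no path, or yields a message that does not consist of bits. Since $\Phi\equiv0$, this prover is accepted with probability at most $1/10$.

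Consider a source that starts a path and has only pure prefixes. Its $(h+1)$-prefix determines $\sum_cg_c$. If this vector is zero, the prover just defined is accepted. If it is not zero, only one fifth of the values of $r_{h+1}$ satisfy~\eqref{eq:hash}. Altogether, the fraction of sources that start a path is at most $1/10+1/10+1/5<1/2$. \qed

\section{From ordered paths to sites}\label{sec:sites}

A \emph{site} is a point $z$ together with an open half-plane $H(z)$ whose boundary passes through $z$. A set of sites is \emph{generic} if no three are collinear and none lies on the boundary line of another. Two sites $z,w$ \emph{face} each other if $w\in H(z)$ and $z\in H(w)$.

A \emph{fractional matching} assigns non-negative weights to facing pairs, subject to two conditions. The \emph{load} of each site, which is the total weight of the pairs containing it, is at most $1$. The segments joining the pairs of positive weight do not cross. The \emph{deficiency} of a fractional matching is the sum of $1-\text{load}$ over all sites.

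\begin{lemma}\label{lem:sites}
From a layered instance we can construct in polynomial time a generic set of $m$ sites, where $K\le m=O(LW)$, whose coordinates and normal vectors are integers of size $(LWR)^{O(1)}$. It has the following properties.
\begin{enumerate}
\item[(a)] If there is an ordered set of $K$ paths, the sites have a crossing-free perfect matching consisting of facing pairs.
\item[(b)] If the sites have a fractional matching of deficiency $D$, there is an ordered set of at least $K-5D$ paths.
\end{enumerate}
\end{lemma}

\subsection{The construction}

Take the labels to be the integers in $[R,2R)$, and put
\[
\gamma=\frac1{16LR},\qquad\kappa=\frac{\gamma}{100(W+1)},\qquad\eta=\frac{\kappa\gamma}{100}.
\]
There are four kinds of sites. We describe $H(z)$ by a condition on the displacement $(\Delta x,\Delta y)$ from $z$. The vertex at position $i\in\{1,\dots,W\}$ of layer $c$ receives
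\begin{itemize}
\item an \emph{exit} at $(i+\gamma\lambda,\;c)$ with half-plane $\Delta y>\kappa\Delta x$, if it has out-label $\lambda$;
\item an \emph{entry} at $(i-\gamma\lambda',\;c+\kappa/2)$ with half-plane $\Delta y<-\kappa\Delta x$, if it has in-label $\lambda'$.
\end{itemize}
For $0\le c<L$ and $0\le j\le2W+1$ there is a \emph{wall}, which consists of
\begin{itemize}
\item a \emph{left post} at $(j/2+\gamma/4,\;c+1/2)$ with half-plane $\Delta y<\kappa\Delta x$;
\item a \emph{right post} at $((j+1)/2-\gamma/4,\;c+1/2)$ with half-plane $\Delta y<-\kappa\Delta x$.
\end{itemize}
So the walls cover the level $c+1/2$ except for narrow gaps around the multiples of $1/2$.

We make the sites generic by moving them, one at a time, by at most $\eta$ in each coordinate. Each site has to avoid fewer than $2m^2$ lines, so a $2m^2\times2m^2$ grid of candidates contains a suitable position. At the end we scale to integers, but we argue in the unscaled coordinates.

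Sites with the same normal vector never face each other. Neither do two sites that are entries or posts and whose heights differ by more than $1/4$, because the upper one is outside the half-plane of the lower one. An exit faces an entry exactly if the entry is higher by more than $\kappa$ times their horizontal distance. Since $\gamma\lambda<1/16$ for every label $\lambda$, we obtain the following.
\begin{itemize}
\item An entry faces only exits, namely the exit of its own vertex and the exits of all lower layers. We call the first kind of pair a \emph{short edge} and the second kind a \emph{link}.
\item Apart from exits, a right post faces exactly the left posts that lie to its left on its own level.
\end{itemize}
A link is \emph{legal} if it joins consecutive layers and its two labels agree.

Consider a link from position $i$ of layer $c$, with out-label $\lambda$, to position $i'$ of layer $c+k$, with in-label $\lambda'$. Compare it with the segment from $(i+\gamma\lambda,c)$ to $(i'-\gamma\lambda',c+k)$. Within vertical distance $\kappa$ of any level, the abscissa of the link differs from that of the comparison segment at this level by at most $2\kappa(W+1)+\eta<\gamma/40$. At level $c+1/2$ the comparison segment has abscissa
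\[
\xi=\frac{(2k-1)i+i'}{2k}+\gamma\,\frac{(2k-1)\lambda-\lambda'}{2k}.
\]
If the link is legal, $\xi$ is a multiple of $1/2$. If it is illegal, the second term has absolute value between $\gamma/2$ and $1/(8L)$. For $k\ge2$ the lower bound uses $(2k-1)\lambda-\lambda'\ge(2k-3)R$. The first term is either a multiple of $1/2$ or at distance at least $1/(2L)$ from all such multiples. Hence $\xi$ is at distance at least $\gamma/2$ from them. We conclude that \emph{a legal link passes through a gap, and an illegal link passes between the two posts of a wall at level $c+1/2$}.

\subsection{Proof of Lemma~\ref{lem:sites}}

(a) Take the legal links along the $K$ paths, the short edge of every unused inner vertex, and the edge between the two posts of every wall. This matches all sites. Links between the same two layers do not cross, since the paths are ordered, and they pass through gaps. Near a layer, each link stays within $\gamma/40$ of the abscissa prescribed for its endpoint, and these abscissas are at least $4\gamma$ apart. So links do not cross short edges or the links on the other side of the layer.

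(b) There are equally many entries and exits, say $e$ of each. The entries have total load at least $e-D$, all of which comes from exits. Hence the pairs that join an exit to a post have total weight at most $D$.

Charge every illegal link of positive weight to the wall it crosses just above its exit, and call such a wall \emph{broken}. The link separates the right post of this wall from every left post that it faces. So this post receives load only from exits, and it follows that at most $2D$ walls are broken.

Suppose that two links are charged to the same wall at level $c+1/2$, and that the positions of their exits differ by at least two. Their horizontal distance is more than $1.9$ at level $c$ and at most $1/2$ at level $c+1/2$. By linearity they cross before level $c+3/4$, which is impossible. So the links charged to one wall come from at most two exits, and the illegal links have total weight at most $4D$.

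The legal links and short edges of positive weight thus form a crossing-free bipartite graph carrying weight at least $e-5D$. By the integrality of the bipartite matching polytope, this graph contains a matching that misses at most $5D$ exits. Start at any source and follow this matching. When a link enters an inner vertex, the short edge of that vertex is unused, so its exit is either unmatched or continues with another link. These walks are vertex-disjoint, and at most $5D$ of them end at an unmatched exit. The others are paths. They are ordered because their links do not cross. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:red}}\label{sec:proof}

We now replace every site by a tiny chain of points. We show that the resulting set has close to $8^n$ triangulations if the sites can be matched, and exponentially fewer if they are far from that.

\subsection{The point set}

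Take a generic set of $m$ sites whose coordinates and inner normal vectors $\nu_z$ are integers of absolute value at most $B$. Let $\tau_z$ be $\nu_z$ rotated by a right angle. Put $s=12m^2$ and $q=s-1$, and replace $z$ by the \emph{chain}
\[
C_z=\{\,z+\delta i\,\tau_z-\delta^2i^2\,\nu_z:\ i=0,\dots,q\,\}.
\]
This is a flat convex arc that bulges towards $H(z)$. Let $P$ be the union of the chains, so that $n=ms=12m^3$. Each line spanned by $C_z$ has a \emph{front} side, to which $\nu_z$ points, and a \emph{back} side.

The determinants that express genericity are non-zero integers. Hence, if $1/\delta$ is a sufficiently large constant power of $Bs$, the following properties hold.
\begin{enumerate}
\item[(P1)] For $w\ne z$, the chain $C_w$ lies strictly in front of all lines spanned by $C_z$ if $w\in H(z)$, and strictly behind all of them otherwise.
\item[(P2)] Points from three different chains have the same orientation as their sites, and $\Conv(C_z\cup C_w)$ is disjoint from $\Conv(C_v)$ for all $v\ne z,w$.
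\end{enumerate}
In particular, $P$ is in general position, and scaling gives it integer coordinates of size $(Bs)^{O(1)}$. A segment between $C_z$ and $C_w$ crosses a segment between two further chains $C_v$ and $C_{v'}$ exactly if $zw$ crosses $vv'$.

A \emph{chord} is a segment between two points of one chain, and a \emph{chain edge} is a chord between consecutive points. We need three more consequences of (P1) and (P2). No segment between points of $P$ crosses a chain edge, so all chain edges belong to every triangulation. A segment that leaves $p\in C_z$ to the front meets $\Conv(C_z)$ only in $p$. A segment that leaves $p$ to the back crosses every chord whose endpoints lie on opposite sides of $p$ along the chain.

\subsection{The number of triangulations}

\begin{lemma}\label{lem:tri}
Let $X$ be the triangulations and $b=8$.
\begin{enumerate}
\item[(a)] If the sites have a crossing-free perfect matching of facing pairs, then
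\[|\F_X(P)|\ge b^n\,2^{-O(n^{2/3}\log n)}.\]
\item[(b)] If every fractional matching has deficiency at least $\theta m$, then
\[|\F_X(P)|\le b^n\,e^{-\theta^2n/128}\,2^{O(n^{2/3}\log n)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each matched pair gives a double chain, and the polygon between its two chains has $\binom{2q}{q}$ triangulations. Each $\Conv(C_z)$ has $\frac1q\binom{2q-2}{q-1}$ triangulations. All these polygons have disjoint interiors, and different choices extend to different triangulations of $P$. Their number is at least $4^{qm/2}\,4^{qm}\,q^{-O(m)}$, as required.

(b) Let $T$ be a triangulation of $P$. The \emph{front path} of $z$ consists of the $q$ chain edges of $C_z$. The \emph{back path} consists of the maximal chords of $C_z$ in $T$, that is, those not nested inside another one. Let $j_z$ be its number of edges. The area between the two paths is triangulated by chords. This part of $T$ corresponds to a sequence of $j_z$ full binary trees with $q$ leaves in total. Listing their nodes in preorder gives a word of length $2q-j_z$ with $q$ leaf symbols. So for given $j_z$, by~\eqref{eq:binom}, the number of possibilities for the chords of $C_z$ is at most
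\begin{equation}\label{eq:back}
\binom{2q-j_z}{q}\le2^{2q-j_z}\,e^{-j_z^2/(4q)}.
\end{equation}

The edges of $T$ from $C_z$ to $C_w$ start on the front path of $z$ if $w\in H(z)$, and on its back path otherwise. Any two edges between $C_z$ and $C_w$, together with pieces of the appropriate paths of $z$ and $w$, bound a polygon. By (P1) and (P2) this polygon has no point of $P$ inside, and by the definition of the paths no chord of $T$ runs through its interior. Hence the edges between $C_z$ and $C_w$ form a single strip of triangles, each having one side on one of the two paths.

Let $f_{zw}$ and $f_{wz}$ be the numbers of these triangles with a side on the path of $z$ and on the path of $w$, respectively. Given these numbers and the first edge of the strip, there are at most $\binom{f_{zw}+f_{wz}}{f_{zw}}$ possibilities for the strip.

The \emph{profile} of $T$ consists of all numbers $j_z$ and $f_{zw}$ and the first edge of every non-empty strip. There are $s^{O(m^2)}=2^{O(n^{2/3}\log n)}$ profiles, so it suffices to bound the number of triangulations with a given profile. The front and back paths have $\sum_z(q+j_z)\le2mq$ edges in total, where a chain edge that lies on both paths counts twice. Each of them is used by at most one strip triangle. Let $I$ be the number of unused ones, and put
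\[
J=\sum_zj_z,\qquad A=\sum_{\{z,w\}}|f_{zw}-f_{wz}|.
\]
Then $\sum_{\{z,w\}}(f_{zw}+f_{wz})=mq+J-I$. We multiply the bounds~\eqref{eq:back} and~\eqref{eq:binom} over all chains and strips and apply the Cauchy--Schwarz inequality. The number of triangulations with the given profile is at most
\[
2^{2mq-J}\,2^{mq+J-I}\exp\left(-\frac{J^2+A^2}{4mq}\right)\le8^{mq}\exp\left(-\frac{(I+J+A)^2}{12mq}\right).
\]
The last step uses $I\ln2\ge I^2/(4mq)$, which holds because $I\le2mq$.

It remains to show that $I+J+A$ is large. Give every facing pair $\{z,w\}$ the weight $\min(f_{zw},f_{wz})/q$. This is a fractional matching, because $T$ is crossing-free and each front path has $q$ edges. Let $D$ be its deficiency. We account for the $mq$ edges of the front paths. At most $I$ are unused. A facing pair uses $2\min(f_{zw},f_{wz})+|f_{zw}-f_{wz}|$ of them. A pair with $w\in H(z)$ and $z\notin H(w)$ uses $f_{zw}\le f_{wz}+|f_{zw}-f_{wz}|$ of them, and here $f_{wz}$ counts edges of a back path. The other pairs use none. Summing up gives
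\[
I+J+A\ge qD\ge\theta mq .
\]
So each profile contributes at most $8^{mq}e^{-\theta^2mq/12}$. Since $n/2\le mq\le n$, part (b) follows.
\end{proof}

\subsection{Size of the gap and running time}

Given $\varphi$ and $t$, we apply Lemmas~\ref{lem:paths} and~\ref{lem:sites} and build $P$. We have $K\le m=O(tK)$, so $n=12m^3=2^{\Theta(N/t)}$. The coordinates and the running time are as claimed in Theorem~\ref{thm:red}.

If $\varphi$ is satisfiable, Lemma~\ref{lem:tri}(a) applies. If it is not, every fractional matching has deficiency at least $K/10$, so Lemma~\ref{lem:tri}(b) applies with $\theta=\Omega(1/t)$. Since $t$ is at most polylogarithmic in $n$, the error term $O(n^{2/3}\log n)$ is $o(n/t^2)$. This proves Theorem~\ref{thm:red} for triangulations.

For Theorem~\ref{thm:main}, suppose that an algorithm with running time $O(n^a)$ has ratio $2^{\eps n}$, and let $t=\lfloor\sqrt{\alpha/\eps}\rfloor$. On the set $P$ of Theorem~\ref{thm:red}, its output is at least $b^n2^{-2\alpha n/t^2}$ if $\varphi$ is satisfiable, and at most $b^n2^{-3\alpha n/t^2}$ otherwise. We can thus decide satisfiability in time $2^{C(a+1)N/t}$ for an absolute constant $C$. The hypothesis gives
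\[
a\ge\beta t/C-1=\Omega(1/\sqrt\eps).
\]
A polynomial-time algorithm with ratio $2^{o(n)}$ has, for every fixed $\eps$ and all large $n$, ratio $2^{\eps n}$ with the same exponent $a$. This contradicts the bound just proved. \qed

\medskip
We remark that letting $t$ grow gives a weaker conclusion from a different assumption. Fix $0<\zeta\le1/4$ and take $t=\lfloor N^\zeta\rfloor$, so that $t^2=o((\log n)^{3\zeta})$. A polynomial-time algorithm with ratio $2^{n/(\log n)^{3\zeta}}$ would then solve 3-SAT on $N$ variables in time $2^{O(N^{1-\zeta})}$. This would refute the weak form of ETH discussed in~\cite{MIT}.

\section{Extension to other crossing-free structures}\label{sec:match}

The same point sets work for matchings. Only Lemma~\ref{lem:tri} has to be replaced, after which the preceding argument completes the proof of both theorems.

\begin{lemma}
Lemma~\ref{lem:tri} also holds for matchings with $b=4$, and for perfect matchings with $b=3$.
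\end{lemma}

\begin{proof}
(a) Choose $s/b$ points on every chain. For each matched pair of sites, join the chosen points in the unique crossing-free way. Then put any crossing-free matching, or perfect matching, on the remaining points of each chain. These chords cross none of the edges between chains, since those edges leave to the front.

On $k$ points in convex position there are at least $3^k/k^{O(1)}$ matchings and, for even $k$, at least $2^k/k^{O(1)}$ perfect matchings. These are the Motzkin and the Catalan numbers. So each chain contributes a factor of at least
\[
\binom{s}{s/b}(b-1)^{s-s/b}\,s^{-O(1)}\ge b^s\,s^{-O(1)},
\]
and the bound follows.

(b) We encode a matching by one word per chain, with one letter per point. We write $\mathtt F$ for a point whose edge leaves to the front, and $\mathtt 0$ for an unmatched point. We write an opening parenthesis for the first endpoint of a chord and for a point whose edge leaves to the back. We write a closing parenthesis for the second endpoint of a chord. The alphabet has $b$ letters, since $\mathtt 0$ does not occur in perfect matchings. The \emph{profile} of the matching lists the number of edges between every two chains. There are $s^{O(m^2)}$ profiles.

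The words and the profile determine the matching. No edge leaves to the back from a point spanned by a chord, so pairing up the parentheses recovers the chords. The unpaired opening parentheses mark the edges that leave to the back. By (P1) and (P2), the edges leaving a chain on one side appear along it in the angular order of their target chains. The profile therefore tells us which points are joined to which chain, and between two chains only one pairing is crossing-free.

Fix a profile. It determines the number $\phi_z$ of edges leaving $C_z$ to the front and the number $j_z$ leaving to the back. Put $\Delta_z=|\phi_z-s/b|+j_z$. The word of $C_z$ has $\phi_z$ letters $\mathtt F$, and it has $j_z$ more opening than closing parentheses. In a uniformly random word these two quantities have expectations $s/b$ and $0$, and one of the prescribed values deviates by at least $\Delta_z/2$. By Hoeffding's inequality there are at most $b^se^{-\Delta_z^2/(8s)}$ such words.

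Now consider the edges between facing chains. They have at least $\sum_z(\phi_z-j_z)$ endpoints, because any other edge that leaves one chain to the front leaves the other to the back. After deleting at most $\sum_z\max(\phi_z-s/b,0)$ of them, every chain meets at most $s/b$. Giving weight $b/s$ to each remaining edge yields a fractional matching, whose deficiency $D$ satisfies
\[
\frac sb\,D\le\sum_z\Bigl(\frac sb-\phi_z+j_z+2\max\bigl(\phi_z-\tfrac sb,0\bigr)\Bigr)=\sum_z\Delta_z .
\]
Hence $\sum_z\Delta_z\ge\theta n/4$. By the Cauchy--Schwarz inequality, at most $b^ne^{-\theta^2n/128}$ matchings have the given profile.
\end{proof}

\section{Conclusions}\label{sec:concl}

Under the Shallow Circuit Hypothesis, the polynomial-time algorithm asked for in~\cite{ABRS} exists neither for triangulations nor for matchings. For triangulations, a sub-exponential ratio is thus attainable in quasi-polynomial time~\cite{KLS} but not in polynomial time.

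Three questions remain. First, Theorem~\ref{thm:main} does not exclude an approximation scheme for the base with running time $n^{f(\eps)}$. It only shows that $f(\eps)=\Omega(1/\sqrt\eps)$. Second, we have not been able to replace our hypothesis by $\mathrm{FPT}\ne\mathrm{W}[1]$. Our reduction needs an interactive proof whose length is small compared with $\log n$, and we do not have such a proof for arbitrary instances of size $n^{\Omega(1)}$. Third, our counting arguments do not cover spanning trees or spanning cycles, whose connectivity ties the chains together. We expect the same lower bound for them.

\end{document}
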